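# Point-primitive generalized quadrangles with socle PSL(2,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an almost simple group with socle $\mathrm{PSL}(2,q)$, $q\ge4$, acting as an automorphism group of a finite thick generalized quadrangle $\mathcal S$. Feng and Lu proved that if $G$ is primitive on both points and lines, then $q=9$ and $\mathcal S\cong W(2)$. We reach the same conclusion from point-primitivity alone, with no hypothesis on lines or flags. Point-transitivity is not enough. Among the quadrangles whose number of points is coprime to $q$, we show that $\mathrm{PSL}(2,q)$ acts point-transitively exactly on $W(\sqrt q)$, for $q$ a square.

**Keywords:** generalized quadrangle; point-primitive; projective linear group; fixed substructure

## 1. Introduction

A finite *generalized quadrangle* of *order* $(s,t)$ is a point-line geometry with $s+1$ points on each line and $t+1$ lines on each point, in which two points share at most one line and a point off a line $\ell$ is collinear with exactly one point of $\ell$. It is *thick* if $s,t\ge2$. The totally isotropic points and lines of a nondegenerate alternating form on $\mathbb F_q^4$ form the quadrangle $W(q)$ of order $(q,q)$. Our general reference is [16].

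The classical quadrangles have automorphism groups that are primitive on points and on lines, and much work has gone into a converse. Bamberg et al. [5] proved that a group primitive on both sets is almost simple. Under this two-sided hypothesis, Feng and Lu [11] settled the socle $\mathrm{PSL}(2,q)$. The socles $\mathrm{PSU}(3,q)$, $\mathrm{PSp}(4,q)$ and the Suzuki and Ree groups followed [14, 15, 3, 2]. Recently Burness, Feng and Lu [8] showed that a quadrangle with a flag-transitive, point-primitive and line-primitive group is classical.

Less is known when only point-primitivity is assumed, although for generalized hexagons and octagons this already forces an almost simple group of Lie type [6]. For quadrangles, the O'Nan–Scott type is restricted in [7, 10], sporadic socles are excluded in [4], and classical groups with a parabolic point stabilizer are treated in [8]. The difficulty is that the line stabilizers and the number of line orbits are unknown. For $\mathrm{PSL}(2,q)$ the point stabilizer can also have bounded order, so order estimates do not bound $q$. Our main result removes the hypothesis on lines from the theorem of Feng and Lu.

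**Theorem 1.1.** *Let $G$ be an automorphism group of a finite thick generalized quadrangle $\mathcal S$, and suppose that $G$ is almost simple with socle $\mathrm{PSL}(2,q)$, $q\ge4$. If $G$ is primitive on the points of $\mathcal S$, then $q=9$ and $\mathcal S\cong W(2)$.*

By duality, line-primitivity alone also suffices. The next result shows that primitivity cannot be weakened to transitivity of the socle.

**Theorem 1.2.** *Let $q\ge4$ be a prime power, and let $\mathcal S$ be a finite thick generalized quadrangle whose number of points is coprime to $q$. Then $\mathcal S$ admits $\mathrm{PSL}(2,q)$ as a point-transitive automorphism group if and only if $q=q_0^2$ and $\mathcal S\cong W(q_0)$.*

We do not classify all point-transitive actions of $\mathrm{PSL}(2,q)$. In particular, our methods do not decide whether a point-regular action exists.

From [11] we take the idea of letting a torus act on the fixed substructure of an element. In place of information about line stabilizers we use a parity count for involutions, Benson's congruence (used for related problems in [1, 17]), and the solution of the resulting Diophantine equations. No computer calculation is needed.

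Section 2 collects known facts, and Section 3 studies fixed substructures. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

## 2. Preliminaries

### 2.1. Generalized quadrangles

Throughout, $\mathcal S=(\mathcal P,\mathcal L)$ is a finite thick generalized quadrangle of order $(s,t)$. We put
$$v=|\mathcal P|,\qquad k=s(t+1),\qquad m=s+t.$$
We write $x\sim y$ if $x,y$ are distinct collinear points, so each point has $k$ neighbours. Pairwise collinear points lie on a line, and two noncollinear points have $t+1$ common neighbours. For an automorphism $g$, let $\mathcal P_g$ be its set of fixed points and $\mathcal S_g$ the substructure of its fixed points and lines.

The *projection* of $x$ on a line $\ell$ is $x$ itself if $x\in\ell$, and otherwise the point of $\ell$ collinear with $x$. A group fixing $x$ and $\ell$ fixes this projection. Hence an automorphism fixing a line and two points fixes two collinear points.

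**Lemma 2.1** ([16, 1.2.1–1.2.3, 1.9.1, 1.4.1]).

1. *We have $v=(s+1)(st+1)$ and $|\mathcal L|=(t+1)(st+1)$. Moreover $s\le t^2$ and $t\le s^2$ (Higman), and $m\mid st(s+1)(t+1)$.*
2. *(Benson) If $c(g)$ is the number of points $x$ with $x\sim x^g$, then $(t+1)|\mathcal P_g|+c(g)\equiv st+1\pmod m$.*
3. *If the collinearity graph has an induced subgraph $K_{n,n}$, then $n\le s+1$.*

It follows that $v\ge15$, that $v\equiv1\pmod s$, that $v$ is odd exactly when $s$ is even, and that $m\mid s^2(s^2-1)$. The orders $(2,3)$ and $(3,2)$ do not occur. We shall also use
$$st+1=sm-(s^2-1).\tag{2.1}$$
If $m\mid s(s-1)$, write $a=\gcd(m,s)$, $m=ab$ and $s-1=bb'$. Then (2.1) becomes
$$st+1=b\,\bigl(s(a-b')-b'\bigr).\tag{2.2}$$

**Lemma 2.2.** *The number $v$ is none of the following.*

| $v$ | $v-1$ | $v$ | $v-1$ |
|---|---|---|---|
| 54 | prime | 2162 | prime |
| 102 | prime | 2982 | $11\cdot271$ |
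| 153 | $2^3\cdot19$ | 4108 | $3\cdot37^2$ |
| 248 | $13\cdot19$ | 10270 | $3^2\cdot7\cdot163$ |
| 574 | $3\cdot191$ | 19012 | $3\cdot6337$ |
| 620 | prime | 30058 | $3\cdot43\cdot233$ |
| 980 | $11\cdot89$ | 42672 | $71\cdot601$ |

*Proof.* The conditions $s\mid v-1$, $s+1\mid v$ and $4\le s^2<v$ leave only $(s,t)=(2,25)$, $(8,2)$, $(3,342)$, $(9,114)$, $(3,1584)$. All of these violate Higman's inequality. ∎

An $a\times b$ *grid* consists of $ab$ points and two classes of $a$ and $b$ lines, each point lying on one line of each class. Its dual, the *dual grid* $K_{a,b}$, has two points on each line and a complete bipartite collinearity graph.

**Lemma 2.3** ([16, 2.4.1]). *If an automorphism $g$ fixes a point and a line, then one of the following holds:*

- *(a) $\mathcal P_g$ is contained in a fixed line;*
- *(b) some fixed point is collinear with all the other fixed points;*
- *(c) $\mathcal S_g$ is an $a\times b$ grid with $a,b\ge2$ and $ab>4$;*
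- *(d) $\mathcal S_g$ is a dual grid $K_{a,b}$ with $a,b\ge2$;*
- *(e) $\mathcal S_g$ is a thick subquadrangle.*

If two different points have the property in (b), then all fixed points lie on the line joining them, so (a) holds.

### 2.2. Subgroups of PSL(2,q)

Let $X=\mathrm{PSL}(2,q)$, where $q\ge4$ is a power of the prime $p$. The following facts are standard [13, II.8].

A *torus* is a cyclic subgroup of order $(q\pm1)/\gcd(2,q-1)$. A nontrivial $p'$-element $g$ lies in a unique torus $T$, and $N_X(\langle g\rangle)=N_X(T)$ is dihedral of order $2|T|$. A Sylow $p$-subgroup $U\cong(\mathbb F_q,+)$ is the centralizer of each of its nontrivial elements. Its normalizer is $U\rtimes T$, where the torus $T$ acts as multiplication by the nonzero squares. All involutions of $X$ are conjugate.

For odd $q$, define $\epsilon=\pm1$ by $q\equiv\epsilon\pmod4$. There are $I=q(q+\epsilon)/2$ involutions. The centralizer of one is dihedral of order $q-\epsilon$, and it is maximal if $q\ge11$. The normalizer of a Klein four-group is $\mathrm S_4$ if $q\equiv\pm1\pmod 8$, and $\mathrm A_4$ otherwise. A proper subgroup containing a Klein four-group is dihedral, $\mathrm A_4$, $\mathrm S_4$, $\mathrm A_5$, or a group $\mathrm{PSL}(2,q_1)$ or $\mathrm{PGL}(2,q_1)$ over a proper subfield.

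**Lemma 2.4** ([12]; see also [11, Tables 1 and 2]). *Let $G$ be almost simple with socle $X$, and let $M$ be a maximal subgroup of $G$ with $X\not\le M$. Then $H=M\cap X$ appears in Table 1.*

**Table 1.** The possibilities for $H$.

| Case | $H$ | Index in $X$ | Condition |
|---|---|---|---|
| 1 | $N_X(U)$ | $q+1$ | |
| 2 | dihedral of order $2(q-\eta)/\gcd(2,q-1)$ | $q(q+\eta)/2$ | $\eta=\pm1$, $(q,\eta)\ne(5,1)$ |
| 3 | $\mathrm{PGL}(2,q_0)$ | $q_0(q_0^2+1)/2$ | $q=q_0^2$ odd |
| 4 | $\mathrm{PSL}(2,q_0)$ | $\frac{q(q^2-1)}{q_0(q_0^2-1)}$ | $q=q_0^r$ even, $r$ prime, $q_0\ge4$ |
| 5 | $\mathrm{PSL}(2,q_0)$ | $\frac{q(q^2-1)}{q_0(q_0^2-1)}$ | $q=q_0^r$ odd, $r$ an odd prime |
| 6 | $\mathrm A_4$ | $q(q^2-1)/24$ | $q=p\equiv\pm3\pmod8$ |
| 7 | $\mathrm S_4$ | $q(q^2-1)/48$ | $q=p\equiv\pm1\pmod8$ |
| 8 | $\mathrm A_5$ | $q(q^2-1)/120$ | $q=p\equiv\pm1\pmod{10}$, or $q=p^2$ with $p\equiv\pm3\pmod{10}$ |

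We use two elementary facts about a transitive action of $X$ with stabilizer $H=X_\alpha$.

- For $g\in H$, the orbits of $N_X(\langle g\rangle)$ on the fixed points of $g$ correspond to the $H$-classes of $X$-conjugates of $\langle g\rangle$ contained in $H$. The same holds for $C_X(g)$ and conjugates of $g$.
- If an involution $w$ fixes $x$ and inverts a torus $T$, then any two points $x^a\ne x^b$ of $x^T$ are interchanged by the involution $wab$.

## 3. Fixed substructures

The first lemma goes back to the work of De Winter and Thas on abelian Singer groups [9]. For results close to the second, see [11, Section 2] and [10, Section 3].

**Lemma 3.1.** *Let $A$ be an abelian automorphism group and $O$ a point orbit of $A$. If a line $\ell$ contains at least three points of $O$, then $\ell\cap O$ is an orbit of $A_\ell$.*

*Proof.* Let $x,x^a,x^b$ be distinct points of $\ell$, with $a,b\in A$. Then $x^{ab}$ is a neighbour of both $x^a$ and $x^b$, so it lies on $\ell$. Thus $\ell$ and $\ell^a$ share the points $x^a$ and $x^{ab}$, and $a\in A_\ell$. ∎

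**Lemma 3.2.** *Suppose that $g$ fixes a line and at least two points, and that a cyclic automorphism group $C$ centralizes $g$ and is transitive on $\mathcal P_g$. Then $\mathcal P_g$ lies on a line, or $\mathcal S_g$ is an $a\times b$ grid with $\gcd(a,b)=1$, or $\mathcal S_g$ is a dual grid $K_{n,n}$.*

*Proof.* By transitivity, type (b) reduces to type (a), and a dual grid has equal parts. Suppose that two lines through a fixed point $x$ each contain exactly $n\ge3$ fixed points. By Lemma 3.1, both sets are the orbit of $x$ under the unique subgroup of $C$ that contains $C_x$ with index $n$, which is absurd. This excludes type (e) and the square grids of type (c).

If $\mathcal S_g$ is an $a\times b$ grid with $a\ne b$, then $C$ preserves both classes of lines and is transitive on their product. As $C$ is cyclic, $\gcd(a,b)=1$. ∎

**Lemma 3.3.** *Let $z$ be an involutory automorphism.*

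1. *If $w^z\ne w$ and $w^z\not\sim w$, then the number of fixed neighbours of $w$ is congruent to $t+1$ modulo $2$.*
2. *If $s$ is even, then every line contains a fixed point or meets a fixed line.*
3. *If $t$ is odd and $z$ moves a line through the fixed point $x$, then at least $s$ other fixed points are not collinear with $x$.*

*Proof.* The involution $z$ permutes the $t+1$ common neighbours of $w$ and $w^z$, and those it fixes are the fixed neighbours of $w$. This proves (1).

If $\ell\ne\ell^z$ are concurrent, their common point is fixed. If they are disjoint and $s$ is even, the dual of (1) gives a fixed line meeting $\ell$. This proves (2).

For (3), let $\ell\ne\ell^z$ pass through $x$, and take $w\in\ell\setminus\{x\}$. Then $w^z\neq w$ and $w^z\not\sim w$, so by (1) the point $w$ has a fixed neighbour $x_w\ne x$. Since $\ell$ is not fixed, $x_w\notin\ell$. So $w$ is the projection of $x_w$ on $\ell$. The $s$ points $x_w$ are therefore distinct and not collinear with $x$. ∎

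**Lemma 3.4.** *Let $g$ be an automorphism of order $2$ or $3$ that fixes no line, and put $f=|\mathcal P_g|$. Then*
$$m\mid(s-1)(f-s-1).$$
*If $g$ is an involution and $f\ge1$, then $t$ is odd and $f\ge s+1$. If in addition $s$ is even, then $f=st+1$.*

*Proof.* If $x\sim x^g$, then the $\langle g\rangle$-orbit of $x$ spans a fixed line. So $c(g)=0$. Since $st+1\equiv(s+1)(t+1)$ and $t+1\equiv1-s\pmod m$, Benson's congruence gives the first claim.

An involution pairs off the lines through a fixed point, so $t$ is odd, and Lemma 3.3(3) gives $f\ge s+1$. If $s$ is even, Lemma 3.3(2) shows that each line has exactly one fixed point. Hence $f(t+1)=|\mathcal L|$. ∎

**Lemma 3.5.** *If $s$ is even and the fixed substructure of an involution is a grid with $f$ points, then $v<\frac4{27}(f+2)^3$.*

*Proof.* Let the grid be $a\times b$, and put $u=a+b$. A fixed point is on exactly two fixed lines, so $t$ is odd. Lemma 3.3(3) gives $s\le(a-1)(b-1)=f+1-u$. By Lemma 3.3(2), every line meets one of the $u$ fixed lines, so
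$$(t+1)(st+1)\le u\bigl((s+1)t+1\bigr)<u(s+1)(t+1).$$
Hence $v<u(s+1)^2\le u(f+2-u)^2\le\frac4{27}(f+2)^3$. ∎

**Lemma 3.6.** *Let $X=\mathrm{PSL}(2,q)$, $p\ne3$, be point-transitive with stabilizer $H$, and suppose that no involution of $X$ fixes a line. Assume that $H$ contains $\mathrm S_3$ and has one class of subgroups of order $3$. Let $g\in H$ have order $3$ and lie in the torus $T$, and suppose that $f_3=[T:T\cap H]\ge2$. Then $g$ fixes no line, and $m\mid(s-1)(f_3-s-1)$.*

*Proof.* The set $\mathcal P_g$ is a $T$-orbit of length $f_3$, and any two of its points are interchanged by an involution. If $g$ fixed a line, two of these points would be collinear, and an involution would fix the line joining them. Now apply Lemma 3.4. ∎

## 4. Proof of Theorem 1.1

Let $G$ be as in Theorem 1.1, with socle $X$. Then $X$ is transitive on $\mathcal P$. Fix a point $\alpha$ and put $H=X_\alpha$, so that $H$ is in Table 1 and $v=[X:H]$. In Case 1 the group $X$ is 2-transitive on points, which is impossible.

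### 4.1. Dihedral stabilizers

In this subsection $H$ is in Case 2. Put $n=(q-\eta)/2$, a half-integer when $q$ is even. Then $v-1=n(2n+3\eta)$.

**Lemma 4.1.** *We have $k=cn$ for a positive integer $c$.*

*Proof.* Let $R$ be the torus in $H$. It has order $n$ or $2n$, and its elements of order greater than $2$ fix only $\alpha$. So the claim holds if $|R|$ is odd.

Otherwise $q$ is odd, $|R|=n\ge4$, and $H=C_X(z)$ for the involution $z\in R$. Identify the points with the involutions of $X$. Then $\mathcal P_z=\{\alpha\}\cup O_1\cup O_2$, where $O_1,O_2$ are $R$-orbits of length $n/2$, and all other $R$-orbits have length $n$. The claim can therefore fail only if, say, $\alpha$ is collinear with the points of $O_1$ and with none of $O_2$.

Assume this, and apply Lemma 2.3 to $z$. Type (a) is impossible. In type (b) the special point would lie in $O_1$, so there would be two such points, giving type (a).

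For $\beta\in O_1$, the involutions $\alpha,\beta,\alpha\beta$ are permuted cyclically by the normalizer of the four-group they generate. So they are pairwise collinear fixed points, which excludes (d).

In $\mathcal S_z$ the point $\alpha$ has as many neighbours as non-neighbours. For a subquadrangle of order $(s',t')$ this means $(s'-1)t'=1$, which excludes (e). For an $a\times b$ grid it means $(a-2)(b-2)=1$. Then $n=8$, $q=17$ and $v=153$, contrary to Lemma 2.2. ∎

**Lemma 4.2.** *Case 2 does not occur.*

*Proof.* Put $\tau=t+1\ge3$ and $y=2\tau-c^2$. Eliminating $n$ from $s\tau=cn$ and $s(st+\tau)=n(2n+3\eta)$ gives
$$s(2\tau+yt)=\tau c(c-3\eta).\tag{4.1}$$
Hence $\tau\mid sy$. Write $sy=\lambda\tau$. Then (4.1) becomes
$$(\lambda-2)t+2(s-1)+y=-3\eta c.\tag{4.2}$$
We go through the values of $y$, using $q=2s\tau/c+\eta$.

*Suppose $y\le-3$.* Then $c\ge3$ and $2\tau+yt\le2-t\le0$. So (4.1) forces $t=2$, $c=3$, $\eta=1$ and $q=2s+1$. Since $(q,\eta)\ne(5,1)$, we get $(s,t)=(4,2)$ and $q=9$. There are $45$ points and $27$ lines, and counting flags shows that each $X$-orbit on lines has length divisible by $9$. But $\mathrm{PSL}(2,9)$ has no subgroup of index $9$, $18$ or $27$.

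*Suppose $y=-2$.* Then $c=2a$ with $a\ge2$, $\tau=2a^2-1$ and $s=\tau a(2a-3\eta)$. The bound $s\le t^2$ forces $\eta=1$. Then
$$q=\tau^2(2a-3)+1=2(a-1)(4a^4-2a^3-6a^2+1).$$
The last factor is odd and greater than $1$, so $q$ is not a prime power.

*Suppose $y=-1$.* Then $c\ge3$ is odd, and $2\tau+yt=\tau+1=(c^2+1)/2$ is coprime to $\tau c$. By (4.1) it divides the positive integer $c-3\eta$. This fails for $c=3$, and it fails by size for $c\ge5$.

*Suppose $y=0$.* Then $c=2a$ with $a\ge2$, $\tau=2a^2$ and $s=a(2a-3\eta)$. Hence
$$q=(2a-\eta)(2a^2-2\eta a-1).$$
Both factors are at least $3$, and twice the second equals $(2a-\eta)^2-3$. As $q$ is a prime power, one of them equals $3$. So $(a,\eta)=(2,1)$ and $(s,t)=(2,7)$, contrary to Higman's inequality.

*Suppose $y\ge1$,* so that $\lambda\ge1$. If $\lambda\ge3$, the left side of (4.2) is at least
$$2s+y\ge2\sqrt{2sy}\ge2\sqrt{6\tau}>3\sqrt{2\tau}>3c,$$
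which is impossible.

If $\lambda=2$, then $\eta=-1$, $c^2=y(s-1)$ and $3c=2(s-1)+y$. So $y=s-1$ or $y=4(s-1)$. In the first case $q=s^2-1$ and $\tau=s(s-1)/2$, which forces $(s,t)=(3,2)$. In the second case $\tau=2s(s-1)\le s^2+1$, which forces $(s,t)=(2,3)$. Neither order occurs.

If $\lambda=1$, put $x=s-1$. Then $c^2=y(2x+1)$ and $3\eta c=(y-2)x-1$, so
$$\bigl((y-2)x-1\bigr)^2=9y(2x+1).$$
Clearly $y\ne2$. The discriminant of this quadratic in $x$ is $36y^2(y+7)$, so $y+7$ is a square and $y\ge9$. From $sy=\tau\le s^2+1$ we get $x\ge y-1\ge8$. The left side is now at least $(3xy/4)^2$ and the right side is at most $27xy$. Thus $xy\le48$, a contradiction. ∎

### 4.2. Subfield stabilizers in Cases 3 and 4

Put $Q=q/q_0$. Choose a Sylow $p$-subgroup $U=\mathbb F_q$ with $U_0=U\cap H=\mathbb F_{q_0}$. The group $H$ contains a cyclic subgroup $R$ acting on $U$ as $\mathbb F_{q_0}^*$, and it has one class of elements of order $p$. Hence every nontrivial element of $U_0$ has fixed point set $\alpha^U$, of size $Q$.

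**Lemma 4.3.** *In Case 3, $q=9$ and $\mathcal S\cong W(2)$.*

*Proof.* The group $U_0$ is semiregular outside $\alpha^U$, and $R$ is transitive on the $q_0-1$ points of $\alpha^U\setminus\{\alpha\}$. So $k\equiv0$ or $-1\pmod{q_0}$. Also $q_0\mid v$, so $p\nmid s$.

If $k\equiv0$, then $q_0\mid t+1$ and $0\equiv v\equiv1-s^2\pmod{q_0}$. If $k\equiv-1$, then $0\equiv v\equiv-s(s+1)$, so $q_0$ divides $s+1$ and hence $t$. In both cases $s,t\ge q_0-1$. Therefore
$$\tfrac12q_0(q_0^2+1)=v\ge q_0\bigl((q_0-1)^2+1\bigr).$$
This forces $q_0=3$ and $s=t=2$. The quadrangle of order $(2,2)$ is unique [16, 5.2.3]. ∎

**Lemma 4.4.** *Case 4 does not occur.*

*Proof.* Here $Q\ge4$ and $Q^3<v<2Q^3$, and the $2$-part of $v$ is $Q$. In particular $s$ is odd. Let $T=\mathbb F_q^*$ be the torus containing $R$. The fixed point set of $R$ is $\alpha^T$. The one-dimensional $\mathbb F_{q_0}$-subspaces of $U$ are the groups $U_0^\theta$ with $\theta\in T$, and all nontrivial elements of such a subspace have the same fixed points.

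*Suppose that an involution fixes a line.* Then some line $\ell$ joins $\alpha$ to a point $\alpha^u\neq\alpha$ with $u\in U$. The group $W=U_\ell$ contains $U_0$ and $u$. Each nontrivial $w\in W$ fixes a point of $\ell$ by projection, and hence two points, as $s$ is odd. So the subspace spanned by $w$ fixes $\ell$. Thus $W$ is an $\mathbb F_{q_0}$-subspace of dimension at least $2$. Since $R$ preserves $\alpha^W\subseteq\ell$, it fixes $\ell$.

Whenever $U_0^\theta\le W$, the projection of $\alpha^\theta$ on $\ell$ is fixed by both $R$ and $U_0^\theta$. Different subspaces give different points, because a point stabilizer in $U$ has order at most $q_0$. So $\ell$ contains at least $(|W|-1)/(q_0-1)\ge5$ points of $\alpha^T$. Lemma 3.1 now gives $|T_\ell|\ge|W|-1$.

Since $T_\ell$ preserves $W$ and $1\in W$, it follows that $W=T_\ell\cup\{0\}$. This is a subfield properly containing $\mathbb F_{q_0}$. As $r$ is prime, $W=U$ and $T_\ell=T$. Hence $s+1\ge|\alpha^{UT}|>Q^2$ and $v>Q^4$, a contradiction.

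*So no involution fixes a line.* By Lemma 3.4, $t$ is odd, $s+1\le Q$ and $m\mid(s-1)(Q-s-1)$. Let $q_0\equiv\delta\pmod3$ with $\delta=\pm1$. In Lemma 3.6 we have
$$f_3=Q+\delta\quad(r=2),\qquad f_3=Q+\delta\,\frac{Q-1}{q_0-\delta}\quad(r\text{ odd}).$$
In both cases $f_3-Q$ divides $Q-1$. So $m\mid(s-1)(Q-1)$, and therefore $m\mid s(s-1)$.

In the notation of (2.2), $a\mid Q-1$, and the second factor in (2.2) is odd. Hence $Q\mid(s+1)(s-1)$. Since $st+1$ is even, $s+1\ne Q$. It follows that $Q\ge8$ and $s=Q/2\pm1$. Then $a\mid3$, so $m\le3(s-1)$ and $t<2s$. This gives $v<2s^2(s+1)<Q^3$, a contradiction. ∎

### 4.3. Cases 5–8: an involution fixes a line

We first fix notation for this subsection and the next. Let $H$ be in one of Cases 5–8. Since $v\ge15$, we have $q\ge11$, and $q\ge17$ in Cases 7 and 8. Let $z\in H$ be an involution, let $T$ be its torus, and put $f=|\mathcal P_z|$.

In Case 5, $f=(q-\epsilon)/(q_0-\epsilon)$. In Cases 6 and 8, $f=(q-\epsilon)/4$. In these three cases $T$ is transitive on $\mathcal P_z$. Both $f$ and $v$ are odd, except in Case 8 with $q\equiv\pm1\pmod8$, where both are even.

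When $q\equiv\pm1\pmod8$, put $n=(q-\epsilon)/8$. In Case 7, $f=3n$. Here $\mathcal P_z$ consists of two $T$-orbits $O_1$ and $O_2$, of lengths $n$ and $2n$. The orbit $O_1$ is the fixed point set of an element $y\in T$ of order $4$.

Still in Case 7, let $V$ be a non-normal Klein four-group of $H$. The orbit of $\alpha$ under $N_X(V)\cong\mathrm S_4$ has three points. An element of order $3$ permutes these points, and the three involutions of $V$, cyclically. Exactly one involution of $V$ is a square in $H$. After conjugation we obtain:

$(*)$ *In Case 7, some Klein four-group containing $z$ fixes three points, one in $O_1$ and two in $O_2$, that are pairwise collinear or pairwise noncollinear.*

Finally, $v/f^3=\gamma\,q(q+\epsilon)/(q-\epsilon)^2$, where in Cases 5–8 respectively
$$\gamma=\frac{(q_0-\epsilon)^2}{q_0(q_0+\epsilon)}\ge\frac8{15},\qquad\frac83,\qquad\frac{32}{81},\qquad\frac8{15}.$$
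Since $q\ge11$, this gives
$$v>\tfrac{3}{10}f^3.\tag{4.3}$$

For the rest of this subsection, assume that $z$ fixes a line. We exclude each type in Lemma 2.3. Every $T$-orbit on $\mathcal P_z$ has length at least $2$, so type (b) reduces to type (a).

**Lemma 4.5.** *The set $\mathcal P_z$ is not contained in a line.*

*Proof.* Suppose that $\mathcal P_z\subseteq\ell$. Then $X_\ell=C_X(z)$, by maximality. If a Klein four-group $\langle z,u\rangle$ fixed two points, then $\mathcal P_u\subseteq\ell$ too, and $C_X(u)=C_X(z)$, which is false. This excludes Case 7, by $(*)$. It also shows that $f$ is odd, since a Klein four-group of $H$ containing $z$ acts on $\mathcal P_z$ and fixes $\alpha$. So $v$ is odd and $s$ is even.

We claim that $f=s+1$. Otherwise take a non-fixed point $x\in\ell$ and a neighbour $w\notin\ell$ of $x$. Then $w$ has no fixed neighbour. Every fixed line contains a fixed point, so $w\not\sim w^z$, and $t$ is odd by Lemma 3.3(1). By Lemma 3.3(3), every involution fixes all lines through its fixed points. Thus a Klein four-group in $X_x$ fixes $\ell$. It then lies in the dihedral group $C_X(z)$, and so contains $z$. Hence $z$ fixes $x$, a contradiction.

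In Case 5, $p$ now divides both $s=f-1$ and $v$, which is impossible. In Cases 6 and 8 we have $q=4s+4+\epsilon$. Let $i\in\{3,15\}$ be the number of involutions in $H$. Then $v=fI/i$, so
$$i(st+1)=I=\begin{cases}8s^2+22s+15,&\epsilon=1,\\ 8s^2+10s+3,&\epsilon=-1.\end{cases}$$
There are four possibilities for $(i,\epsilon)$.

- For $(15,1)$ we get $15t=2(q+6)$, so $3\mid q$. This is impossible.
- For $(15,-1)$ we get $15t=8s+10-12/s$. As $s$ is even, $s=12$ and $q=51$. This is impossible.
- For $(3,1)$ we get $3t=8s+22+12/s$. As $s$ is even and $t\le s^2$, we have $(q,s,t)=(29,6,24)$.
- For $(3,-1)$ we get $3m=11s+10$, so $m\equiv7\pmod{11}$. From $m\mid s^2(s^2-1)$ we get $m\mid2100$. Hence $m\in\{7,84,150,700\}$ and $q\in\{7,91,163,763\}$, which leaves $(q,s,t)=(163,40,110)$.

In the two surviving cases $H=\mathrm A_4$. Let $g\in H$ have order $3$. Then $N_X(\langle g\rangle)$ is transitive on $\mathcal P_g$, which has $10$ or $54$ points respectively. As $|\mathcal P_g|>s+1$, the element $g$ is not of type (a) or (b). It is not of type (c), since $t+1\not\equiv2\pmod3$. It is not of type (e), by the bound $15$ on the number of points and Lemma 2.2.

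If $q=29$, then $g$ fixes a line since $3\nmid t+1$. But it is not of type (d), since $s+1\not\equiv2\pmod3$.

If $q=163$, then $g$ fixes no line or $\mathcal S_g=K_{27,27}$. So $c(g)=0$ or $c(g)=27^2\cdot39\equiv1\pmod5$. But $5\mid m$, and Benson's congruence requires $c(g)\equiv2\pmod5$. ∎

**Lemma 4.6.** *The substructure $\mathcal S_z$ is not of type (c) or (e).*

*Proof.* Suppose that $\mathcal S_z$ is an $a\times b$ grid. Then $a\equiv b\equiv s+1\pmod2$. If $s$ is even, then $f\ge9$, and Lemma 3.5 gives $v<0.28f^3$, contrary to (4.3).

So $a$ and $b$ are even, and by Lemma 3.2 we are in Case 7. The element $y$ acts on the grid as an involution with $n=ab/3$ fixed points. If it interchanged the two classes of lines, it would fix exactly $a=b$ points, giving $a=3$. So it preserves the classes, and $\mathcal S_y$ is a subgrid with even sides. By Lemma 3.2 this subgrid is $2\times2$. Thus $n=4$, $q=31$ and $v=620$, contrary to Lemma 2.2.

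Now suppose that $\mathcal S_z$ is thick of order $(s',t')$. Again we are in Case 7, and $y$ acts on $\mathcal S_z$ as an involution with $n=\frac13(s'+1)(s't'+1)$ fixed points.

If $y$ fixes no line, then its fixed points are pairwise noncollinear, so $n\le s't'+1$ and $s'=2$. Also $t'$ is odd, so $(s',t')=(2,3)$, which is impossible. Otherwise Lemma 3.2 applies to $y$ and leaves three possibilities:

- $\mathcal P_y$ lies on a line, and $n\le s'+1$;
- $\mathcal S_y$ is a grid with distinct sides of equal parity, so $t'\ge3$ is odd and $n\le(s'+1)(s'-1)$;
- $\mathcal S_y$ is a dual grid, so $s'\ge3$ is odd and $n\le2(t'+1)$.

Each contradicts the value of $n$. ∎

**Lemma 4.7.** *The substructure $\mathcal S_z$ is not a dual grid.*

*Proof.* Suppose that it is. In Case 7 the parts cannot be $O_1$ and $O_2$, by $(*)$. So in every case $T$ interchanges the two parts, and $f$ is even. Thus either $H=\mathrm A_5$ with $q\equiv\pm1\pmod8$ and $f=2n$, or $H=\mathrm S_4$ with $n$ even. In both cases $T$ has an orbit $O$ of length $2n$ on $\mathcal P_z$, with $n$ points in each part.

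Let $\ell$ be one of the $n^2$ fixed lines joining two points of $O$. These two points are interchanged by an involution of $C_X(z)$, so $X_\ell$ contains a Klein four-group. Every involution of $X_\ell$ fixes exactly two points of $\ell$. Its centralizer in $X_\ell$ therefore has order at most $8$ if $H=\mathrm A_5$, and at most $16$ if $H=\mathrm S_4$.

If $X_\ell$ is a subfield subgroup, then $q=p^2$ and this bound gives $p=7$. Then $v=980$, contrary to Lemma 2.2. So $X_\ell$ is $\mathrm A_4$, $\mathrm S_4$, $\mathrm A_5$ or dihedral of order at most $16$. In particular it has at most $15$ involutions. Counting pairs of an involution and such a line gives
$$15|\mathcal L|\ge In^2.$$
We combine this with $|\mathcal L|/v=(t+1)/(s+1)$ and with $s+1\ge f/2$, from Lemma 2.1(3).

If $H=\mathrm A_5$, then $v=2nI/15$. So $s+1\ge n$ and $t+1\ge n^2/2$, and
$$(n-1)(n^2/2-1)+1\le v/n\le(8n+1)(8n+2)/15.$$
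Hence $n\le10$ and $q\in\{31,41,49,71,79\}$.

If $H=\mathrm S_4$, then $v=nI/3$. So $s+1\ge3n/2$ and $t+1\ge3n^2/10$, and
$$(3n/2-1)(3n^2/10-1)+1\le 2v/(3n)\le(8n+1)(8n+2)/9.$$
As $n$ is even, $n\le16$ and $q\in\{17,31,47,79,97,113,127\}$.

All the resulting values of $v$ are excluded by Lemma 2.2. ∎

### 4.4. Cases 5–8: no involution fixes a line

We may now assume that no involution of $X$ fixes a line. By Lemma 3.4, $t$ is odd and $s+1\le f<q$. If $s$ were even, then $f=st+1\ge5$ and $v\le f^2$, contrary to (4.3). So $s$ is odd and $v$ is even, and $H$ is $\mathrm S_4$ or $\mathrm A_5$.

Let $q\equiv\delta\pmod3$ with $\delta=\pm1$, and put $f_3=(q-\delta)/6$. Lemmas 3.4 and 3.6 give
$$m\mid(s-1)(f-s-1),\qquad m\mid(s-1)(f_3-s-1).\tag{4.4}$$

**Lemma 4.8.** *Either $m\mid s^2-1$, or $H=\mathrm A_5$ and $(\epsilon,\delta)=(1,-1)$.*

*Proof.* The odd number $d=\gcd(m,s)$ divides $f-1$ and $f_3-1$, by (4.4). It also divides $v-1$.

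If $H=\mathrm A_5$, then $d$ divides $q-\epsilon-4$ and $q-\delta-6$, hence $2+\delta-\epsilon$. So $d=1$ unless $(\epsilon,\delta)=(1,-1)$.

If $H=\mathrm S_4$, then $d$ divides $3(q-\epsilon)-8$ and $q-\delta-6$, hence $10+3(\delta-\epsilon)\in\{4,10,16\}$. If $d=5$, then $q\equiv6+\delta\pmod5$, so $q\equiv2\pmod5$. But then $v=q(q^2-1)/48\equiv2\pmod 5$, a contradiction. So $d=1$.

When $d=1$, the condition $m\mid s^2(s^2-1)$ gives $m\mid s^2-1$. ∎

**Lemma 4.9.** *The number $m$ does not divide $s^2-1$.*

*Proof.* Suppose that $s^2-1=mm'$. By (2.1), $v=(s+1)m(s-m')$, so every prime divisor of $v$ is at most $s+1<q$. As $q\mid v$, it follows that $q$ is not prime. Hence $H=\mathrm A_5$, $q=p^2$ with $p\ge7$, and $\epsilon=\delta=1$. By (4.4),
$$m\mid(s-1)(q-1)/12.$$

Suppose that $p\nmid m$. If $p\mid s+1$, then $p\nmid st+1$ by (2.1), so $q\mid s+1$. If $p\nmid s+1$, then $q\mid s-m'$. Both are impossible by size. So $p\mid m$, and hence $p\mid s-1$ and $q\mid st+1$.

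Write $s=1+pa$, where $0<a<p$. Then $t\equiv pa-1\pmod q$, so $t=pa-1+\lambda q$ with $\lambda\ge0$. Thus $m=p(2a+p\lambda)$, and $2a+p\lambda$ divides both $a(s+1)$ and $a(q-1)/12$.

Suppose that $\lambda>0$. Then $\gcd(2a+p\lambda,a)=\gcd(\lambda,a)\le\lambda$, so
$$e=\frac{2a+p\lambda}{\gcd(2a+p\lambda,a)}>p.$$
The integer $e$ divides $s+1$ and $(q-1)/12$. It also divides $m$, and hence $st+1$. So $e^2$ divides
$$v=q\cdot\frac{q-1}{12}\cdot\frac{q+1}{10}.$$
The outer factors are coprime to $q-1$. Thus $e^2\le(q-1)/12<p^2$, a contradiction.

So $\lambda=0$ and $t=s-2$. The two expressions for $v$ now give
$$120a^2(pa+2)=p^4-1.$$
The elements of orders $2$ and $3$ in $H$ fix no line through $\alpha$. Hence $12$ divides $t+1=pa$, and $a\ge12$.

We finish with Runge's method. The integer $w=p^3-120a^3$ satisfies $pw=240a^2+1$. The integer $c=2p^2-aw$ then satisfies $pc=2w-a$, and therefore $c(pa+2)=4p^2-a^2$. With $x=p/a$ we obtain
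$$x^3=120+\frac{240+a^{-2}}{xa^2},\qquad c=\frac{4x^2-1}{x+2a^{-2}}.$$
The first equation gives $4.93<x<4.94$. The second then gives $19<c<20$, which is absurd. ∎

**Lemma 4.10.** *The case $H=\mathrm A_5$, $(\epsilon,\delta)=(1,-1)$ does not occur.*

*Proof.* Here $q=p$, $f=(p-1)/4$ and $f_3=(p+1)/6$. In particular $p\ge4s+5$. Since $3f_3-2f=1$, (4.4) gives $m\mid s(s-1)$. Take $a,b,b'$ as in (2.2). Then $a$ is odd and divides $f-1$, so $p\equiv5\pmod a$.

The prime $p$ divides $v$ and exceeds $s+1$, so it divides the second factor in (2.2):
$$s(a-b')-b'=pw,\qquad w\ge1.$$
Thus $b'<a$ and $w<(a-b')/4$. Reducing modulo $a$ gives $a\mid5w+b'$. Since $0<5w+b'<2a$, we have $a=5w+b'$.

Substituting, we find $b'=cw$ and $a=(c+5)w$, where $c=5s-p\ge1$. As $a$ divides both $s$ and $p-5$, it divides $c+5$. So $w=1$, $b=(s-1)/c$ and $v=(s+1)bp$. Therefore
$$120(s^2-1)=c(p^2-1).$$
From $4s+5\le p\le5s-1$ we get $16<120/c<25$. Since $a=c+5$ is odd, $c=6$. Then $20(s^2-1)=(5s-6)^2-1$, so $s=11$ and $p=49$, a contradiction. ∎

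Lemma 4.2 excludes Case 2, Lemma 4.4 excludes Case 4, and Lemmas 4.5–4.10 exclude Cases 5–8. Only Case 3 remains, and there Lemma 4.3 gives $q=9$ and $\mathcal S\cong W(2)$. This proves Theorem 1.1. ∎

## 5. Proof of Theorem 1.2

Let $q=q_0^2$, and let $\varphi:\mathbb F_q\to\mathbb F_{q_0}$ be a nonzero $\mathbb F_{q_0}$-linear map. Then $\varphi\circ\det$ is a nondegenerate alternating form on $\mathbb F_q^2\cong\mathbb F_{q_0}^4$. The group $\mathrm{SL}(2,q)$ preserves this form and is transitive on the nonzero vectors. So $\mathrm{PSL}(2,q)$ is point-transitive on $W(q_0)$.

Conversely, suppose that $X=\mathrm{PSL}(2,q)$ is point-transitive on $\mathcal S$ and that $p\nmid v$. Then $H=X_\alpha$ contains a Sylow $p$-subgroup $U$, so $H\le N_X(U)=U\rtimes T$. Put $\Delta=\alpha^T$ and $e=|\Delta|$. Then $e\mid q-1$ and $v=(q+1)e<q^2$. The group $U$ fixes $\Delta$ pointwise and is semiregular outside it. Also $e\ge2$, since $X$ is not 2-transitive on points.

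Suppose that no two points of $\Delta$ are collinear. Then $U$ is semiregular on lines, so $t+1\ge q$. This gives $v>s^2t+st+1\ge(t+1)^2\ge q^2$, a contradiction.

So some line $\ell$ joins two points of $\Delta$. Any such line is fixed by $U$. It lies inside $\Delta$, for otherwise $s+1>q$ and $v>q^2$. By Lemma 3.1 it is an orbit of the unique subgroup of $T$ containing $T_\alpha$ with index $s+1$. So each point of $\Delta$ is on only one such line. A point of $\Delta\setminus\ell$ and its projection on $\ell$ would give a second one, so $\Delta=\ell$.

Hence $e=s+1$ and $st=q$. Thus $s$ and $t$ are powers of $p$. From $s+1\mid st-1$ we get $s+1\mid t+1$, so $t$ is an odd power of $s$. Higman's inequality gives $t=s$ and $q=s^2$.

Now $H$ is the unique subgroup of index $s+1$ in $UT$. We may therefore identify $\mathcal P$ with the set of one-dimensional $\mathbb F_s$-subspaces of $\mathbb F_q^2$, with $\alpha=\langle(1,0)\rangle$ and $\Delta=\{\langle(x,0)\rangle:x\neq0\}$. The $q$ neighbours of $\alpha$ outside $\Delta$ form a single $U$-orbit $\{\langle(x,\mu)\rangle:x\in\mathbb F_q\}$, for some $\mu\ne0$.

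By transitivity, distinct points $\langle u\rangle$ and $\langle w\rangle$ are collinear exactly when $\det(u,w)\in\mu\mathbb F_s$. Choose $\varphi$ with kernel $\mu\mathbb F_s$. Collinearity is then perpendicularity for $\varphi\circ\det$, and so $\mathcal S\cong W(s)$. ∎
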